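\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}

\title[Fixed points without Floer homology]{Degenerate fixed points from Gromov--Witten invariants, without Floer homology}
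\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gong's lower bound for the number of fixed points of a Hamiltonian diffeomorphism of a closed rational symplectic manifold, stated in terms of a mixed Gromov--Witten invariant with a point insertion. The fixed points may be degenerate, and no semipositivity is assumed. We use neither Floer homology nor spectral invariants. The bound comes from the pigeonhole principle, applied to the energy of a single holomorphic section of $S^2\times M$. The same argument gives Gong's quantum-cuplength and quantum-factorization estimates.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Arnol'd conjectured that a Hamiltonian diffeomorphism of a closed symplectic manifold has no fewer fixed points than the minimal number of critical points of a smooth function~\cite{Ar}. When degenerate fixed points are allowed, the cup-length version of this statement holds for aspherical manifolds~\cite{Fl1,Ho} and for projective spaces~\cite{For}. It fails in general, as the recent examples in~\cite{OAI,Ji2,BK,JY} show. Weaker bounds that take holomorphic spheres into account were found by Floer~\cite{Fl2}, Givental~\cite{Gi} and Schwarz~\cite{Sc}. Gong~\cite{Go} obtained a bound of this kind on general rational symplectic manifolds. Our purpose is to give a simpler proof of his theorem.

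Throughout, $(M^{2n},\omega)$ is closed, connected and \emph{rational}, that is, $\omega(\pi_2(M))=p\Z$ with $p>0$. Put $H_2(M)=H_2(M;\Z)/\text{torsion}$. The mixed Gromov--Witten invariant
\[
\GW^{\{1,\ldots,L\}}_{0,L+k,B}(a_1,\ldots,a_L,b_1,\ldots,b_k)
\]
of Ruan and Tian~\cite{RT} counts spheres of class $B$ that meet the $a_j$ at $L$ prescribed points of the domain and meet the $b_i$ at $k$ free points. Its definition is recalled in Section~\ref{sec:pre}.

\begin{thm}[{Gong~\cite[Theorem~1.1]{Go}}]\label{thm:main}
Let $l\geq2$, $k\geq0$, $a_1,\ldots,a_l\in H_{<2n}(M;\Q)$, $b_1,\ldots,b_k\in H_{\rm even}(M;\Q)$ and $A\in H_2(M)$. Suppose that
\begin{equation}\label{e:nonzero}
\GW^{\{1,\ldots,l+1\}}_{0,l+1+k,A}(a_1,\ldots,a_l,[pt],b_1,\ldots,b_k)\neq0,
\end{equation}
and that $A$ has minimal area in the following sense:
\begin{equation}\label{e:min}
\GW^{\{1,\ldots,l+1\}}_{0,l+1+i,B}(a_1,\ldots,a_l,c,b'_1,\ldots,b'_i)=0
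\quad\text{whenever }\omega(B)<\omega(A),
\end{equation}
for all $c\in H_*(M;\Q)$, $i\geq0$ and $b'_1,\ldots,b'_i\in H_{\rm even}(M;\Q)$. Then every $\varphi\in\Ham(M,\omega)$ satisfies
\[
\#\Fix(\varphi)\geq\left\lceil\frac{pl}{\omega(A)}\right\rceil .
\]
\end{thm}

The proof in~\cite{Go} uses bulk-deformed Hamiltonian Floer homology, its PSS isomorphism and pair-of-pants product, and the associated spectral invariants~\cite{Us,FOOO}. Its central step is a strict Lusternik--Schnirelmann inequality for these invariants. That inequality in turn requires their computation for small autonomous Hamiltonians, by means of circle-equivariant virtual perturbations. We replace all of this by the following estimate, in which $\|\varphi\|$ is the Hofer norm.

\begin{thm}\label{thm:area}
Suppose that $\GW^{\{1,\ldots,L\}}_{0,L+k,B}(a_1,\ldots,a_L,b_1,\ldots,b_k)\neq0$, where $L\geq3$, the $b_i$ have even degree, and $a_1,\ldots,a_N\in H_{<2n}(M;\Q)$ for some $0\leq N\leq L$. If $\varphi\in\Ham(M,\omega)$ has exactly $r<\infty$ fixed points, then $r\geq1$ and
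\begin{equation}\label{e:area}
p\left\lfloor \frac Nr\right\rfloor\leq\omega(B)+\|\varphi\|.
\end{equation}
\end{thm}

The reason for~\eqref{e:area} is simple. The invariant produces a sphere that solves Floer's equation on a long cylinder and avoids a neighborhood of $\Fix(\varphi)$ at $N$ widely spaced points. Between these points it comes close to periodic orbits. Among any $r+1$ consecutive such orbits two coincide, and returning to an orbit costs energy about $p$ or more. A bubble at one of the $N$ points also costs at least $p$, so bubbles need not be excluded.

To deduce Theorem~\ref{thm:main}, we observe that~\eqref{e:min} makes the lowest-area term of the quantum product $a_1*\cdots*a_l$ non-nilpotent. Its $m$th power lets us apply~\eqref{e:area} with $N=ml$ and $\omega(B)=m\omega(A)$, and the Hofer norm disappears as $m\to\infty$.

Two further results of~\cite{Go} follow in a few lines. In their statement, $*_\zeta$ is the big quantum product with parameter $\zeta\in\bigoplus_{i<n}H_{2i}(M;\C[[T^p]])$, in which a class $B$ has weight $T^{\omega(B)}$.

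\begin{cor}[{\cite[Theorems~1.3 and~1.5]{Go}}]\label{cor:more}
Let $a_1,\ldots,a_N\in H_{<2n}(M;\C)$, put $P=a_1*_\zeta\cdots*_\zeta a_N$, and let $\varphi\in\Ham(M,\omega)$.
\begin{enumerate}
\item If $T^g$ has a nonzero coefficient in $P$, then
\[
\#\Fix(\varphi)\geq \frac{p(N+1)}{p+g+\|\varphi\|}.
\]
\item If $T^g$, $g>0$, is the lowest power of $T$ in $P$, and its coefficient has a nonzero $[M]$-component, then $\#\Fix(\varphi)\geq pN/g$.
\end{enumerate}
\end{cor}

The closest earlier argument is that of Schwarz~\cite{Sc}; see also the account in~\cite{Ji1}. He proved the first estimate of Corollary~\ref{cor:more} for the small quantum product of a weakly monotone manifold. We take from him the long cylinder with equally spaced constraints, its energy bound, and the use of high powers to remove the Hofer norm. Gong also uses this last device, for monotone manifolds and flag manifolds~\cite[Theorem~1.4 and Lemma~6.2]{Go}, though not for Theorem~\ref{thm:main}. The stretching method goes back to Floer and Hofer~\cite{Fl1,Ho}, and it is used without Floer homology in~\cite{AM,AH}. The graph construction is Gromov's~\cite{Gr}, and the two lemmas of Section~\ref{sec:energy} are standard.

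Schwarz passes to a limit of broken trajectories and controls bubbling by a dimension count. We estimate one stable map at a finite cylinder length and include its bubbles in the estimate. This is why no semipositivity, no transversality and no compactness theorem for Floer trajectories are needed. Virtual techniques enter only through formal properties of closed Gromov--Witten invariants.

\subsection{Organization of the paper}
Section~\ref{sec:pre} lists those properties. Section~\ref{sec:energy} contains two elementary facts about small energy. In Section~\ref{sec:gw} we take powers of the invariant~\eqref{e:nonzero} and obtain perturbed spheres from nonzero invariants. The results above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
We identify rational homology with cohomology by Poincar\'e duality. Thus $H_{<2n}(M)$ becomes $H^{>0}(M)$, $[M]$ becomes $1$, and $[pt]$ has top degree. An invariant indexed by $B\in H_2(M)$ is the sum over the integral lifts of $B$.

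Fix an $\omega$-compatible almost complex structure $J$ and the metric $\omega(\cdot,J\cdot)$. Write $S^1=\R/\Z$ and $S^2=(\R\times S^1)\cup\{\pm\infty\}$, with holomorphic coordinate $s+it$. For $H:S^1\times M\to\R$, define $X_H$ by $\omega(X_H,\cdot)=-dH_t$ and put $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. The norm $\|\varphi\|$ is the infimum of $\|H\|$ over all $H$ generating $\varphi$. Reparametrizing time changes neither $\varphi$ nor $\|H\|$, so we always assume that
\begin{equation}\label{e:flat}
H_t=0\quad\text{for }|t|\leq 1/4 .
\end{equation}

\subsection{Gromov--Witten invariants}
For $L\geq3$, let $\st:\Mbar_{0,L+k}(M,B)\to\Mbar_{0,L}$ forget the map and the last $k$ marked points, and stabilize. The mixed invariant is the integral, over the virtual class, of $\st^*[pt]$ times the evaluation pullbacks of the insertions. For $L=3$ it is the ordinary invariant. We use three standard properties.

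\begin{itemize}
\item[(G1)] The ordinary invariants of a closed symplectic manifold $Y$ can be computed with any tame almost complex structure. Moreover, $\GW^Y_{0,m,D}(c_1,\ldots,c_m)$ vanishes if $c_1\times\cdots\times c_m$ restricts to zero on an open subset of $Y^m$ that contains $\ev(\Mbar_{0,m}(Y,D))$.
\item[(G2)] The Kontsevich--Manin axioms~\cite{KM} hold.
\item[(G3)] For any area form on $S^2$, the mixed invariant $\GW^{\{1,\ldots,L\}}_{0,L+k,B}(a_1,\ldots,a_L,b_1,\ldots,b_k)$ equals the ordinary invariant
\[
\GW^{S^2\times M}_{0,L+k,[S^2]+B}\big([pt]\times a_1,\ldots,[pt]\times a_L,\,1\times b_1,\ldots,1\times b_k\big).
\]
\end{itemize}

For (G1) and (G2), see~\cite{FO} or~\cite{HS,Hi}. The second half of (G1) says that the virtual class is carried by the moduli space.

Property (G3) is the familiar description of fixed marked points by graphs. It is a special case of the product formula~\cite[Theorem~7.1]{HS}, which states that the Gromov--Witten class of a product, as an element of $H^*(\Mbar_{0,L+k})$, is the cup product of the classes of the factors. Indeed, the degree-one class of $S^2$ with $L$ insertions $[pt]$ and $k$ insertions $1$ is the pullback of the point class of $\Mbar_{0,L}$.

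\begin{rmk}
The paper~\cite{Go} uses the Kuranishi structures of~\cite{FO}, and for these (G3) can be seen directly. Give $S^2\times M$ the split almost complex structure. Let $\mathcal X$ be the open set of stable maps of class $[S^2]+B$ whose first $L$ marked points have distinct images in $S^2$, and let $\mathcal Y=\st^{-1}(\mathcal M_{0,L})$. A curve in $\mathcal Y$ has exactly one component that survives $\st$, and a lift of the curve to $\mathcal X$ is an isomorphism of this component with $S^2$. So $\mathcal X\to\mathcal Y$ is a principal $\mathrm{PSL}_2(\C)$-bundle. The linearized operator splits, and its $S^2$-summand is complex linear and onto. Hence the obstruction spaces on $\mathcal X$ can be pulled back from $\mathcal Y$. The fiber of $\mathcal X$ over $(z_1,\ldots,z_L)$ and the fiber of $\st$ over $[z_1,\ldots,z_L]$ are then the same oriented Kuranishi space, with the same evaluation maps to $M$. These fibers compute the two sides of (G3).
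\end{rmk}

\subsection{The big quantum product}
Given even classes $b_1,\ldots,b_k$, put $\tau=y_1b_1+\cdots+y_kb_k$, where the $y_i$ are formal variables. Define
\begin{equation}\label{e:bracket}
\langle c_1,\ldots,c_L\rangle=\sum_{B\in H_2(M)}\sum_{i\geq0}\frac1{i!}
\GW^{\{1,\ldots,L\}}_{0,L+i,B}(c_1,\ldots,c_L,\underbrace{\tau,\ldots,\tau}_i)\,q^B .
\end{equation}
This is a series with coefficients in $\Q[[y_1,\ldots,y_k]]$. We call $\omega(B)$ the \emph{area} of the monomial $q^B$. Only nonnegative areas occur, and only finitely many $B$ occur below any bound on the area.

The big quantum product is defined by $\int_M(c*c')\cup c''=\langle c,c',c''\rangle$, extended linearly over such series. By (G2) it is associative and satisfies
\begin{gather}
c*c'=c\cup c'+(\text{terms of positive area}),\label{e:classical}\\
\int_M(c_1*\cdots*c_N)\cup c=\langle c_1,\ldots,c_N,c\rangle\qquad(N\geq2).\label{e:comp}
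\end{gather}
Formula~\eqref{e:comp} is the composition law of~\cite{RT}. To derive it, represent the point class of $\Mbar_{0,N+1}$, $N\geq3$, by a curve whose first two marked points lie on a separate component. Apply the splitting axiom and sum over the distributions of the free points between the two components. This gives $\langle c_1,\ldots,c_N,c\rangle=\langle c_1*c_2,c_3,\ldots,c_N,c\rangle$, and~\eqref{e:comp} follows by induction.

\section{Loops and cylinders of small energy}\label{sec:energy}

Let $H$ generate $\varphi$. For a smooth contractible loop $x$ bounding a disc $\bar x$, put
\[
e(x)=\int_0^1|\dot x-X_H(x)|^2\,dt,\qquad
\cA(x)=-\int\bar x^*\omega+\int_0^1H_t(x(t))\,dt\ \in\R/p\Z .
\]
By rationality, $\cA(x)$ does not depend on $\bar x$. Given a function $\chi(s)$, we consider the equation
\begin{equation}\label{e:floer}
\partial_su+J\big(\partial_tu-\chi(s)X_H(u)\big)=0
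\end{equation}
and the energy $E(u;I)=\int_{I\times S^1}|\partial_su|^2\,ds\,dt$. Every solution satisfies
\begin{equation}\label{e:density}
|\partial_su|^2=\omega(\partial_su,\partial_tu)-\chi(s)\,\partial_s\big(H_t(u)\big).
\end{equation}
If $\chi=1$ on $[s,s']$ and the loops $u_s=u(s,\cdot)$ are contractible, it follows that
\begin{equation}\label{e:drop}
E(u;[s,s'])=\int_s^{s'}e(u_\sigma)\,d\sigma\equiv\cA(u_s)-\cA(u_{s'})\pmod p .
\end{equation}

\begin{lem}\label{lem:loops}
Let $x_i$ be contractible loops with $e(x_i)\to0$. Along a subsequence, $x_i$ converges uniformly to a contractible one-periodic orbit $x$ of $X_H$, and $\cA(x_i)\to\cA(x)$.
\end{lem}

\begin{proof}
The derivatives $\dot x_i$ are bounded in $L^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a loop $x$. Passing to the limit in the integral form of the equation shows that $\dot x=X_H(x)$. For large $i$, the short geodesics from $x(t)$ to $x_i(t)$ sweep out a cylinder. Its area is at most a constant times
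\[
\max_t d(x(t),x_i(t))\cdot\big(\operatorname{length}x+\operatorname{length}x_i\big),
\]
which tends to zero. So $x$ is contractible and the actions converge.
\end{proof}

\begin{lem}\label{lem:crossing}
For each open set $U\supset\Fix(\varphi)$ there is $\delta>0$ with the following property. If $u:[-1,1]\times S^1\to M$ solves~\eqref{e:floer} with $\chi=1$, has contractible loops, and satisfies $u(0,0)\notin U$, then $E(u;[-1,1])\geq\delta$.
\end{lem}

\begin{proof}
Suppose that $u^i$ are such solutions with energies $E_i\to0$. Choose $s_i\in[0,1/2]$ with $e(u^i_{s_i})\leq2E_i$. By Lemma~\ref{lem:loops}, a subsequence of $u^i(s_i,0)$ converges to a fixed point.

By~\eqref{e:flat}, $u^i$ is $J$-holomorphic on the disc of radius $1/4$ about $(s,0)$, for each $s\in[0,1/2]$. The mean value inequality~\cite[Lemma~4.3.1]{MS} states that a $J$-holomorphic disc $v$ of radius $\rho$ satisfies $|dv(0)|^2\leq\frac8{\pi\rho^2}\int|dv|^2$, provided that $\int|dv|^2$ is below a constant depending only on $(M,\omega,J)$. Hence $\partial_su^i\to0$ uniformly on $[0,1/2]\times\{0\}$. So the same subsequence of $u^i(0,0)$ converges to that fixed point, contradicting $u^i(0,0)\notin U$.
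\end{proof}

\section{Consequences of a nonzero invariant}\label{sec:gw}

The first lemma is the only place where the minimum-area hypothesis is used.

\begin{lem}\label{lem:powers}
Under the hypotheses of Theorem~\ref{thm:main}, $\omega(A)>0$. Moreover, for each $m\geq1$ there is a nonzero mixed invariant in a class of area $m\omega(A)$, whose fixed insertions are $m$ copies of the list $a_1,\ldots,a_l$ followed by $[pt]$, and whose free insertions are even.
\end{lem}

\begin{proof}
Put $P=a_1*\cdots*a_l$. By~\eqref{e:comp} and~\eqref{e:min}, $P$ has no terms of area less than $\omega(A)$. Let $P_0$ be its part of area $\omega(A)$, and let $\lambda$ be the $H^0$-component of $P_0$. Then $\lambda$ lies in the group ring $\Q[[y_1,\ldots,y_k]][H_2(M)]$. This ring is an integral domain, because $H_2(M)$ is free abelian.

By~\eqref{e:comp} with $c=[pt]$, the coefficient of $y_1\cdots y_kq^A$ in $\lambda$ is the invariant~\eqref{e:nonzero}. So $\lambda\neq0$. The area-zero part of $P$ is $a_1\cup\cdots\cup a_l$, which has no $H^0$-component, and therefore $\omega(A)>0$.

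By~\eqref{e:classical}, the part of $P^{*m}$ of area $m\omega(A)$ is the cup power $P_0^{\cup m}$. Its $H^0$-component is $\lambda^m\neq0$. Now apply~\eqref{e:comp} to the $ml$ factors of $P^{*m}$, with $c=[pt]$, and expand by~\eqref{e:bracket}.
\end{proof}

\begin{lem}\label{lem:sphere}
Assume that the invariant in Theorem~\ref{thm:area} is nonzero. Let $U\subset M$ be a union of disjoint open balls, let $z_1,\ldots,z_N\in S^2$ be distinct, and let $\chi:\R\to\R$ be smooth with compact support. Then there is a smooth map $u:S^2\to M$ that solves~\eqref{e:floer} on $\R\times S^1$ and satisfies
\[
\int_{S^2}u^*\omega+p\cdot\#\{j\leq N\mid u(z_j)\in U\}\leq\omega(B).
\]
\end{lem}

\begin{proof}
Define an almost complex structure $\widetilde J$ on $Y=S^2\times M$ by
\[
\widetilde J|_{TM}=J,\qquad \widetilde J\partial_s=\partial_t+\chi(s)X_H .
\]
It is split near $s=\pm\infty$, so it is smooth on all of $Y$. The projection $Y\to S^2$ is holomorphic, and the graph of $u$ is holomorphic exactly when $u$ solves~\eqref{e:floer}. Since $\widetilde J$ differs from the split structure by a bounded map $TS^2\to TM$, it is tamed by the product symplectic form once the area form of $S^2$ is scaled by a large constant.

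As $H^{>0}(U)=0$, the class $a_j$ comes from $H^*(M,U)$ for $j\leq N$. Also, $[pt]$ comes from $H^2(S^2,S^2\setminus\{z_j\})$. Hence the cross product of the insertions in (G3) restricts to zero on the complement of the closed set
\[
Z=\prod_{j=1}^N\big(\{z_j\}\times(M\setminus U)\big)\times Y^{L+k-N}\subset Y^{L+k}.
\]
By (G3) and (G1), some $\widetilde J$-holomorphic stable map of class $[S^2]+B$ evaluates into $Z$. In particular, its image meets $\{z_j\}\times(M\setminus U)$ for every $j\leq N$.

This stable map has degree one over $S^2$. So one component is the graph of a solution $u$, and all other components are $J$-holomorphic spheres in fibers. Each nonconstant one has area at least $p$, and their areas add up to $\omega(B)-\int u^*\omega$. If $u(z_j)\in U$, then the graph misses $\{z_j\}\times(M\setminus U)$, so the fiber over $z_j$ contains a nonconstant component. Different indices $j$ give different fibers, and the inequality follows.
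\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $H$ generate $\varphi$, and put $C=\omega(B)+\|H\|$. Let $\Sigma\subset\R/p\Z$ be the set of actions of contractible one-periodic orbits, so that $\#\Sigma\leq r$. Let $U$ be a union of disjoint open balls about the fixed points. Take $\delta$ from Lemma~\ref{lem:crossing}, and let $0<\varepsilon<\delta/2$. By Lemma~\ref{lem:loops}, there is $\theta>0$ such that every contractible loop $x$ with $e(x)\leq\theta$ has action within $\varepsilon$ of a point of $\Sigma$. Fix $R>2$ with $(R-2)\theta\geq C$.

\smallskip
\noindent\textbf{Step 1: one sphere.} Choose a compactly supported cutoff $\chi$ that increases from $0$ to $1$, equals $1$ on $[0,(N+1)R]$, and then decreases to $0$. Apply Lemma~\ref{lem:sphere} with $z_j=(jR,0)$ for $1\leq j\leq N$. Integrating~\eqref{e:density} by parts gives
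\[
E(u;\R)=\int_{S^2}u^*\omega+\int_{\R\times S^1}\chi'(s)H_t(u)\,ds\,dt\leq\int_{S^2}u^*\omega+\|H\|.
\]
Therefore
\begin{equation}\label{e:budget}
E(u;\R)+p\cdot\#\{j\leq N\mid u(z_j)\in U\}\leq C .
\end{equation}
The loops $u_s$ are contractible, since $u$ is defined on $S^2$. By~\eqref{e:drop} and the choice of $R$, for each $j=0,\ldots,N$ there is
\[
s_j\in[jR+1,(j+1)R-1]\quad\text{with}\quad e(u_{s_j})\leq\theta .
\]
Thus each $\cA(u_{s_j})$ is within $\varepsilon$ of a point of $\Sigma$. In particular, $r\geq1$.

\smallskip
\noindent\textbf{Step 2: counting.} Fix an integer $i$ with $0\leq i<\lfloor N/r\rfloor$. Among the $r+1$ indices $ir,\ldots,(i+1)r$ there are two, $j<j'$, for which $\cA(u_{s_j})$ and $\cA(u_{s_{j'}})$ are within $\varepsilon$ of the same point of $\Sigma$. By~\eqref{e:drop}, the energy $E(u;[s_j,s_{j'}])$ is within $2\varepsilon$ of $p\Z$. There are two cases.
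\begin{itemize}
\item If $u(z_{j'})\in U$, then the index $j'$ contributes $p$ to the second term of~\eqref{e:budget}.
\item If $u(z_{j'})\notin U$, we apply Lemma~\ref{lem:crossing} on $[j'R-1,j'R+1]\subset[s_j,s_{j'}]$. It gives $E(u;[s_j,s_{j'}])\geq\delta>2\varepsilon$, and hence $E(u;[s_j,s_{j'}])\geq p-2\varepsilon$.
\end{itemize}
For different $i$, the indices $j'$ are different and the intervals $(s_j,s_{j'})$ are disjoint. So~\eqref{e:budget} gives
\[
(p-2\varepsilon)\lfloor N/r\rfloor\leq\omega(B)+\|H\| .
\]
Let $\varepsilon\to0$ and take the infimum over $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r=\#\Fix(\varphi)$ is finite. Lemma~\ref{lem:powers} and Theorem~\ref{thm:area}, with $N=ml$, give
\[
p\left\lfloor\frac{ml}r\right\rfloor\leq m\,\omega(A)+\|\varphi\|\qquad\text{for all }m\geq1 .
\]
Dividing by $m$ and letting $m\to\infty$, we obtain $pl/r\leq\omega(A)$. Since $r$ is an integer, $r\geq\lceil pl/\omega(A)\rceil$.
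\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
Again let $r=\#\Fix(\varphi)<\infty$. Formulas~\eqref{e:bracket}--\eqref{e:comp} hold for $*_\zeta$, with $\zeta$ in place of $\tau$ and $T^{\omega(B)}$ in place of $q^B$.

(1) If $N<2$, append factors $[M]$ to $P$ until it has two factors. The parameter $\zeta$ involves only nonnegative powers of $T$. So, by~\eqref{e:comp} and multilinearity, there is a nonzero invariant as in Theorem~\ref{thm:area} with $\omega(B)\leq g$. Hence
\[
N+1\leq r\big(\lfloor N/r\rfloor+1\big)\leq r\,\frac{g+\|\varphi\|+p}{p}.
\]

(2) By~\eqref{e:classical}, the coefficient of $T^{mg}$ in $P^{*_\zeta m}$ has a nonzero $[M]$-component. Apply (1) to this power and let $m\to\infty$.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{thm:main} uses~\eqref{e:min} only when each $b'_j$ is one of the given classes $b_1,\ldots,b_k$. For $k=0$ it is therefore enough to check~\eqref{e:min} with $i=0$, which is a condition on the small quantum product.
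\end{rmk}

\begin{rmk}
Gong's estimates for monotone manifolds and generalized flag manifolds~\cite[Theorems~1.4 and~1.6]{Go} depend on Floer theory only through Corollary~\ref{cor:more}(1), so they too become independent of it. We do not recover his spectral-norm estimate or his bound for negatively monotone manifolds~\cite[Theorems~1.2 and~1.7]{Go}.
\end{rmk}

\begin{thebibliography}{FOOO}

\bibitem[AH]{AH} P.~Albers and D.~Hein, \emph{Cuplength estimates in Morse cohomology}, J. Topol. Anal. \textbf{8} (2016); arXiv:1310.5080.

\bibitem[AM]{AM} P.~Albers and A.~Momin, \emph{Cup-length estimates for leaf-wise intersections}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010); arXiv:1002.3283.

\bibitem[Ar]{Ar} V.~I.~Arnol'd, \emph{Mathematical methods of classical mechanics}, Springer, 1978, Appendix~9.

\bibitem[BK]{BK} K.~Blakey and R.~Krutowski, \emph{On the strong Arnold conjecture for Grassmannians}, arXiv:2611.09694.

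\bibitem[Fl1]{Fl1} A.~Floer, \emph{Cuplength estimates on Lagrangian intersections}, Comm. Pure Appl. Math. \textbf{42} (1989), 335--356.

\bibitem[Fl2]{Fl2} A.~Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. \textbf{120} (1989), 575--611.

\bibitem[For]{For} B.~Fortune, \emph{A symplectic fixed point theorem for $\C P^n$}, Invent. Math. \textbf{81} (1985), 29--46.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory}, Mem. Amer. Math. Soc. \textbf{260} (2019).

\bibitem[FO]{FO} K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem[Gi]{Gi} A.~Givental, \emph{A symplectic fixed point theorem for toric manifolds}, The Floer memorial volume, Birkh\"auser, 1995, 445--481.

\bibitem[Go]{Go} W.~Gong, \emph{Degenerate symplectic fixed points and Gromov--Witten invariants}, arXiv:2507.04191, revised version.

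\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Hi]{Hi} A.~Hirschi, \emph{Properties of Gromov--Witten invariants defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem[HS]{HS} A.~Hirschi and M.~Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov--Witten theory}, Selecta Math. \textbf{30} (2024); arXiv:2212.11797.

\bibitem[Ho]{Ho} H.~Hofer, \emph{Lusternik--Schnirelman theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 465--499.

\bibitem[Ji1]{Ji1} H.~Jiao, \emph{Estimate of periodic orbits of degenerate Hamiltonians}, arXiv:2606.15103.

\bibitem[Ji2]{Ji2} H.~Jiao, \emph{A smooth Hamiltonian diffeomorphism with two fixed points on $S^2\times S^2$}, arXiv:2609.33626.

\bibitem[JY]{JY} H.~Jiao and H.~Yuan, \emph{Hamiltonian diffeomorphisms with one or two fixed points}, arXiv:2612.09909.

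\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[OAI]{OAI} OpenAI, \emph{Three fixed points on the symplectic quadric threefold}, preprint, 2026, github.com/openai/math.

\bibitem[RT]{RT} Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. \textbf{42} (1995), 259--367.

\bibitem[Sc]{Sc} M.~Schwarz, \emph{A quantum cup-length estimate for symplectic fixed points}, Invent. Math. \textbf{133} (1998), 353--397.

\bibitem[Us]{Us} M.~Usher, \emph{Deformed Hamiltonian Floer homology, capacity estimates and Calabi quasimorphisms}, Geom. Topol. \textbf{15} (2011), 1313--1417.

\end{thebibliography}

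\end{document}
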